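\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Weighted moments of generalized quadratic Gauss sums]
{Moments of generalized quadratic Gauss sums weighted by $L$-functions, via Stickelberger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formulas of Bag and Barman for the sixth and eighth moments of generalized quadratic Gauss sums weighted by $|L(1,\chi)|$. It keeps their error terms and treats all even moments at once. Earlier proofs study particular $\ell$-adic sheaves. Here the only geometric input is the general form of the number of points on a variety over a finite field. The cancellation comes from Stickelberger's theorem and the fact that a nonzero integer has absolute value at least one.
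\end{abstract}
\maketitle

\section{Introduction and statement of the results}
For an odd prime $p$, a Dirichlet character $\chi$ modulo $p$ and an integer $n$ prime to $p$, the generalized quadratic Gauss sum is
\begin{equation*}
G(n,\chi;p)=\sum_{a=1}^{p-1}\chi(a)e\left(\frac{na^2}{p}\right),\qquad e(y)=e^{2\pi iy}.
\end{equation*}
We write $\chi_0$ for the principal character and $\rho$ for the Legendre symbol. Zhang \cite{zhang} considered the moments of these sums over $\chi$, and predicted that inserting the weight $|L(1,\chi)|$ multiplies each of them by the same constant
\begin{equation}\label{constant}
C=\prod_{\ell\text{ prime}}\ \sum_{\nu=0}^{\infty}\binom{2\nu}{\nu}^2\frac{1}{(4\ell)^{2\nu}}.
\end{equation}

\begin{conjecture}[Zhang]\label{conj}
For each integer $m\geq1$, as $p\to\infty$,
\begin{equation*}
\sum_{\chi\neq\chi_0}|G(n,\chi;p)|^{2m}\,|L(1,\chi)|\sim C\sum_{\chi\bmod p}|G(n,\chi;p)|^{2m}.
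\end{equation*}
\end{conjecture}

Zhang evaluated the left side for $m=1,2$, and for $m=3$ when $p\equiv3\pmod 4$. Bag and Barman \cite{BB} completed the case $m=3$ and settled $m=4$. They estimated three character sums by means of the irreducibility and local monodromy of the sheaf attached to the Legendre family of elliptic curves. Bag, Rojas-Le\'on and Zhang treated $m=5$ in \cite{BRZ1}. In \cite{BRZ2} they found all the unweighted moments by computing the Tannakian group of a perverse sheaf. Xi \cite{xi} then solved the conjecture by reducing it to moments of the Jacobi sums
\begin{equation*}
J(\psi)=\sum_{x\neq0}\psi(x)\rho(1-x).
\end{equation*}
His argument is the simplest earlier one that we know. Its depth lies in the following estimate.

\begin{theorem}\label{jacobi}
Let $k\geq1$. For every odd prime $p$ and every $t\in\F_p^{\times}$,
\begin{equation*}
\sum_{\psi\bmod p}\overline{\psi}(t)J(\psi)^k=O_k\big(p^{(k+1)/2}\big).
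\end{equation*}
\end{theorem}

Xi quotes this bound from Katz's theorem on the existence, rank and purity of hypergeometric sheaves \cite[Theorem 8.4.2]{katz}. More general estimates, also proved with perverse sheaves, are given in \cite{RL2}.

The contribution of this note is a direct proof of Theorem \ref{jacobi}. The sum counts points on a variety, and its trivial bound exceeds the desired one by a factor of only $\sqrt p$. Since Deligne's weights are integers, either the theorem holds or the trivial bound is almost attained over every extension of $\F_p$. In the second case the squares of the normalized summands would cluster around $1$, and a certain nonzero integer would have absolute value less than $1$.

Like the proofs of Bag--Barman and Xi, this one rests on Deligne's theorem. However, we need it only in a form valid for every variety, which asserts no cancellation (Lemma \ref{points}). There is no sheaf to construct, and no smoothness, irreducibility, monodromy or vanishing of cohomology to verify. The price is the implied constant, for which Katz's theorem gives the value $k$.

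From Theorem \ref{jacobi} we deduce the main theorem by an elementary argument.

\begin{theorem}\label{main}
Let $m\geq1$. For every odd prime $p$ and every integer $n$ prime to $p$,
\begin{equation*}
\sum_{\chi\neq\chi_0}|G(n,\chi;p)|^{2m}\,|L(1,\chi)|=\binom{2m-1}{m}\,C\,p^{m+1}+O_m\big(p^{m+1/2}\ln p\big).
\end{equation*}
\end{theorem}

For $m=3$ and $m=4$ the right side is
\begin{equation*}
10\,C\,p^4+O(p^{7/2}\ln p)\qquad\text{and}\qquad 35\,C\,p^5+O(p^{9/2}\ln p),
\end{equation*}
respectively. These are the two main theorems of \cite{BB}, Theorems 1.5 and 1.6 there. The proof also gives the unweighted formula of \cite{BRZ2}, and hence Conjecture \ref{conj}.

\begin{theorem}\label{unweighted}
Under the hypotheses of Theorem \ref{main},
\begin{equation*}
\sum_{\chi\bmod p}|G(n,\chi;p)|^{2m}=\binom{2m-1}{m}p^{m+1}+O_m\big(p^{m+1/2}\big).
\end{equation*}
\end{theorem}

Several ideas below are borrowed. Combining the integrality of weights with a mean square over extension fields is the method of Hooley \cite{hooley}. Conrey and Iwaniec \cite[Section 13]{CI} use it, as we do, to reduce to a single exceptional root. Stickelberger's theorem is an established tool for deciding whether monodromy groups are finite; see for example \cite{RL1}. We have not seen it used to exclude the exceptional root as in Lemma \ref{liouville}, which is an averaged form of Liouville's inequality. In Section 3, the passage to Jacobi sums follows Xi \cite{xi}, and the approximation of $L(1,\chi)$ by a square is a shortened version of Zhang's argument in \cite{zhang}.

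\section{Proof of Theorem \ref{jacobi}}
In this section $q=p^r$, and $\psi$ runs over the $q-1$ characters of $\F_q^{\times}$, each extended by $\psi(0)=0$. The symbols $\chi_0$, $\rho$ and $J(\psi)$ denote the trivial character, the quadratic character and the Jacobi sum over $\F_q$. The Gauss sum $\tau(\psi)=\sum_x\psi(x)e(\operatorname{Tr}(x)/p)$ has modulus $\sqrt q$ for $\psi\neq\chi_0$, and
\begin{equation}\label{JG}
J(\psi)=\frac{\tau(\psi)\tau(\rho)}{\tau(\psi\rho)}\quad\text{if }\psi^2\neq\chi_0,
\qquad J(\psi)=\pm1\quad\text{if }\psi^2=\chi_0.
\end{equation}

We quote two standard results. The first combines the rationality of the zeta function with Deligne's theorem \cite[Corollaire 3.3.4]{deligne} and Bombieri's bound for the number of zeros and poles \cite{bombieri}.

\begin{lemma}\label{points}
Let $V$ be the zero set of $s$ polynomials over $\F_p$ in $N$ variables, of degree at most $d$. There are finitely many integers $n_i$ and complex numbers $\alpha_i$ such that
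\begin{equation*}
\#V(\F_{p^r})=\sum_i n_i\alpha_i^r\qquad\text{for all }r\geq1.
\end{equation*}
Each $|\alpha_i|$ is an integral power of $\sqrt p$, and $\sum_i|n_i|$ is bounded in terms of $s$, $N$ and $d$ alone.
\end{lemma}

The second is Stickelberger's theorem \cite[Section 6.2]{washington}. We write $\langle x\rangle$ for the fractional part of $x$.

\begin{lemma}\label{stick}
There are a valuation $v$ on the field of $p(q-1)$-th roots of unity, with $v(p)=1$, and a generator $\omega$ of the character group of $\F_q^{\times}$, such that
\begin{equation*}
v\big(\tau(\omega^{-j})\big)=\sum_{i=0}^{r-1}\left\langle\frac{p^ij}{q-1}\right\rangle\qquad\text{for all }j\in\mathbb{Z}.
\end{equation*}
\end{lemma}

Now fix $k$, $p$ and $t\in\F_p^{\times}$, and put
\begin{equation*}
u_\psi=\frac{\overline{\psi}(t)J(\psi)^k}{q^{k/2}},\qquad h_r=\frac{1}{q-1}\sum_{\psi}u_\psi .
\end{equation*}
Theorem \ref{jacobi} says that $h_1=O_k(p^{-1/2})$. By \eqref{JG} we have $|u_\psi|\leq1$, so $|h_r|\leq1$. Orthogonality of characters gives
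\begin{equation}\label{physical}
q^{k/2}h_r=\sum_{\substack{x_1,\dots,x_k\in\F_q\\ x_1\cdots x_k=t}}\rho\big((1-x_1)\cdots(1-x_k)\big).
\end{equation}
In particular $h_r$ is real. We first show that it cannot be very close to $\pm1$.

\begin{lemma}\label{liouville}
If $r$ is odd, then $1-|h_r|\geq\frac18\,p^{-2k(\sqrt r+r/p)}$.
\end{lemma}

\begin{proof}
We bound $P=\prod_\psi(u_\psi^2-1)$ from above and from below. Choose $\epsilon=\pm1$ with $\epsilon h_r=|h_r|$. Since $|u_\psi|\leq 1$,
\begin{equation*}
|u_\psi^2-1|^2\leq4|u_\psi-\epsilon|^2\leq8(1-\epsilon\operatorname{Re}u_\psi).
\end{equation*}
The inequality of arithmetic and geometric means therefore gives
\begin{equation}\label{upper}
|P|^{2/(q-1)}\leq8(1-|h_r|).
\end{equation}

For the lower bound, write $\psi=\omega^{-j}$ with $0\leq j\leq q-2$, and put $\theta_i=\langle p^ij/(q-1)\rangle$ for $0\leq i<r$. We claim that
\begin{equation*}
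v(J(\psi))=\#\{i:\theta_i>1/2\}.
\end{equation*}
If $\psi^2=\chi_0$, both sides vanish. Otherwise no $\theta_i$ equals $1/2$, and by \eqref{JG} and Lemma \ref{stick} the left side is $\sum_i(\theta_i+\frac12-\langle\theta_i+\frac12\rangle)$, which proves the claim. As $r$ is odd, $v(u_\psi^2)=k\,(2v(J(\psi))-r)$ is not zero. Hence $u_\psi^2\neq1$, and
\begin{equation}\label{val}
v(u_\psi^2-1)=\min\{0,v(u_\psi^2)\}\geq-k\,|2v(J(\psi))-r|.
\end{equation}

Let $d_0,\dots,d_{r-1}$ be the digits of $j$ in base $p$, so that $j=\sum_i d_ip^{r-1-i}$. The expansion of $j/(q-1)$ repeats this block, and so $d_i/p\leq\theta_i\leq(d_i+1)/p$. Thus $\theta_i-\frac12$ has the sign $s_i=\operatorname{sgn}(d_i-\frac{p-1}{2})$ whenever $s_i\neq0$. It follows that
\begin{equation*}
|2v(J(\psi))-r|\leq D(j):=\Big|\sum_i s_i\Big|+\#\{i:s_i=0\}.
\end{equation*}
If $j$ is chosen uniformly from $\{0,\dots,q-1\}$, the $s_i$ are independent, have mean $0$, and vanish with probability $1/p$. By Cauchy--Schwarz, the mean of $D(j)$ is at most $\sqrt r+r/p$. Omitting $j=q-1$, where $D$ takes its largest value $r$, does not increase the mean. Summing \eqref{val} over $\psi$, we get
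\begin{equation*}
v(P)\geq-k(q-1)(\sqrt r+r/p).
\end{equation*}

Finally, the numbers $q^k(u_\psi^2-1)$ are nonzero algebraic integers in the field of $(q-1)$-th roots of unity, and the Galois group permutes them through its action on $\psi$. So $q^{k(q-1)}P$ is a nonzero rational integer, and $P$ is a nonzero integer multiple of $p^{v(P)}$. Therefore
\begin{equation*}
|P|^{2/(q-1)}\geq p^{-2k(\sqrt r+r/p)}.
\end{equation*}
Comparison with \eqref{upper} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobi}]
For $p\leq4k$ the bound $|h_1|\leq1$ suffices, so let $p>4k$. The right side of \eqref{physical} equals $\#V(\F_q)-(q-1)^{k-1}$, where $V$ is defined over $\F_p$ by
\begin{equation*}
x_1\cdots x_k=t,\qquad y^2=(1-x_1)\cdots(1-x_k).
\end{equation*}
Apply Lemma \ref{points}, expand $(q-1)^{k-1}$, divide by $q^{k/2}$ and collect like terms. This gives
\begin{equation*}
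h_r=\sum_i n_i\gamma_i^r\quad(r\geq1),\qquad \sum_i|n_i|\leq B,
\end{equation*}
where $B$ depends only on $k$, the $n_i$ are nonzero integers, the $\gamma_i$ are distinct, and each $|\gamma_i|$ is an integral power of $\sqrt p$. If every $|\gamma_i|$ is less than $1$, then $|h_1|\leq Bp^{-1/2}$, as required.

Suppose instead that $R=\max_i|\gamma_i|\geq1$. Because the $\gamma_i$ are distinct, summing geometric series shows that
\begin{equation*}
\lim_{X\to\infty}\frac1X\sum_{r=1}^{X}\frac{|h_r|^2}{R^{2r}}=\sum_{|\gamma_i|=R}n_i^2 .
\end{equation*}
The right side is a positive integer, while $|h_r|\leq1$. Hence $R=1$, exactly one $\gamma_i$ lies on the unit circle, and its coefficient is $\pm1$. The other $\gamma_i$ have modulus at most $p^{-1/2}$, so $1-|h_r|\leq Bp^{-r/2}$ for all $r$. Lemma \ref{liouville} now gives
\begin{equation*}
p^{(1/2-2k/p)r-2k\sqrt r}\leq8B\qquad\text{for all odd }r.
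\end{equation*}
Since $p>4k$, this is false for large $r$.
\end{proof}

\section{Proof of Theorem \ref{main}}
From here on all characters are taken modulo $p$, and implied constants depend at most on $m$. For $a\in\F_p^{\times}$, put $\delta(a)=1$ if $a=\pm1$, and $\delta(a)=0$ otherwise. We need one lemma for the Gauss sums and one for the weight.

\begin{lemma}\label{twisted}
We have $|G(n,\chi;p)|\leq2\sqrt p$ for every $\chi$. For every $a\in\F_p^{\times}$,
\begin{equation*}
M(a):=\sum_{\chi\neq\chi_0}\chi(a)|G(n,\chi;p)|^{2m}=\delta(a)\binom{2m-1}{m}p^{m+1}+O\big(p^{m+1/2}\big).
\end{equation*}
\end{lemma}

\begin{proof}
If $\chi$ is odd, the terms of $G(n,\chi;p)$ cancel in pairs. If $\chi$ is even, then $\chi=\psi^2$ for exactly two characters $\psi$, and
\begin{equation*}
G(n,\psi^2;p)=\sum_{b=1}^{p-1}(1+\rho(b))\psi(b)e\left(\frac{nb}{p}\right)=\overline{\psi}(n)\big(\tau(\psi)+\rho(n)\tau(\psi\rho)\big).
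\end{equation*}
This proves the first assertion. For $\psi^2\neq\chi_0$, the number $z_\psi=\rho(n)J(\psi)/\tau(\rho)$ has modulus $1$, and \eqref{JG} gives $|G(n,\psi^2;p)|^2=p\,|1+z_\psi|^2=p\,z_\psi^{-1}(1+z_\psi)^2$. Therefore
\begin{equation*}
M(a)=\frac{p^m}{2}\sum_{k=-m}^{m}\binom{2m}{m+k}\sum_{\psi^2\neq\chi_0}\psi(a^2)z_\psi^k .
\end{equation*}
For $k=0$ the inner sum is $(p-1)\delta(a)-2$. For $k>0$ it is $O(\sqrt p)$ by Theorem \ref{jacobi} with $t=a^{-2}$, the two omitted characters contributing $O(1)$. Complex conjugation gives the same bound for $k<0$. Since $\frac12\binom{2m}{m}=\binom{2m-1}{m}$, the lemma follows.
\end{proof}

Let $\beta$ be the multiplicative function with $\beta(\ell^\nu)=4^{-\nu}\binom{2\nu}{\nu}$ on prime powers. Then $0<\beta\leq1$, and $C=\sum_{a\geq1}\beta(a)^2/a^2$ by \eqref{constant}. From $\sum_\nu\beta(\ell^\nu)x^\nu=(1-x)^{-1/2}$ we get $\sum_{ab=l}\beta(a)\beta(b)=1$ for every $l\geq1$. Put
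\begin{equation*}
A(\chi)=\sum_{a=1}^{p-1}\frac{\beta(a)\chi(a)}{a}.
\end{equation*}
Then
\begin{equation}\label{square}
A(\chi)^2=\sum_{l<p^2}\frac{c(l)\chi(l)}{l},\qquad 0\leq c(l)\leq1,\qquad c(l)=1\text{ for }l<p,
\end{equation}
with $c(l)$ independent of $\chi$. In particular $A(\chi_0)^2=O(\ln p)$.

\begin{lemma}\label{weight}
We have $\displaystyle\sum_{\chi\neq\chi_0}|L(1,\chi)-A(\chi)^2|=O(p^{1/2}\ln p)$.
\end{lemma}

\begin{proof}
For $\chi\neq\chi_0$ the partial sums of $\chi$ are at most $p$ in modulus, so $\sum_{l\geq p^2}\chi(l)/l=O(1/p)$ by partial summation. By \eqref{square},
\begin{equation*}
L(1,\chi)-A(\chi)^2=\sum_{a=1}^{p-1}\lambda_a\chi(a)+O\Big(\frac1p\Big),\qquad
\lambda_a=\sum_{i=1}^{p-1}\frac{1-c(a+ip)}{a+ip}=O\Big(\frac{\ln p}{p}\Big).
\end{equation*}
Orthogonality gives $\sum_\chi|\sum_a\lambda_a\chi(a)|^2=(p-1)\sum_a\lambda_a^2=O(\ln^2p)$, and the Cauchy--Schwarz inequality finishes the proof.
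\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{weight} and the bound $|G(n,\chi;p)|\leq2\sqrt p$, replacing $|L(1,\chi)|$ by $|A(\chi)|^2$ changes the moment by $O(p^{m+1/2}\ln p)$. By Lemma \ref{twisted},
\begin{align*}
&\sum_{\chi\neq\chi_0}|G(n,\chi;p)|^{2m}|A(\chi)|^2=\sum_{a,b=1}^{p-1}\frac{\beta(a)\beta(b)}{ab}M(ab^{-1})\\
&\qquad=\binom{2m-1}{m}p^{m+1}\sum_{a=1}^{p-1}\left(\frac{\beta(a)^2}{a^2}+\frac{\beta(a)\beta(p-a)}{a(p-a)}\right)+O\big(p^{m+1/2}A(\chi_0)^2\big).
\end{align*}
The last sum over $a$ is $C+O(p^{-1}\ln p)$, and $A(\chi_0)^2=O(\ln p)$. This is the stated formula.
\end{proof}

\section{Proof of Theorem \ref{unweighted}}
\begin{proof}[Proof of Theorem \ref{unweighted}]
Take $a=1$ in Lemma \ref{twisted}. The principal character adds at most $(4p)^m$.
\end{proof}

\begin{remark}
The three character sum estimates \cite[Theorems 1.2--1.4]{BB} were not needed above, but they too follow from Theorem \ref{jacobi}. Put $f(a)=\rho(a^2-1)$ and $S_l(a)=\sum_{a_1\cdots a_l=a}f(a_1)\cdots f(a_l)$ for $a\in\F_p^\times$. The substitutions $(ac/b,\,b,\,1/c)$ and $(ac/b,\,b,\,d/c,\,1/d)$ identify the double and triple sums of \cite{BB} with $S_3(a)$ and $S_4(a)$. Since $f$ is even, orthogonality gives
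\begin{equation*}
S_l(a)=\frac{\rho(-1)^l}{2(p-1)}\sum_{\psi}\overline{\psi}(a^2)\big(J(\psi)+J(\psi\rho)\big)^l .
\end{equation*}
For $\psi^2\neq\chi_0$ we have $J(\psi)J(\psi\rho)=\rho(-1)p$. So by Theorem \ref{jacobi}, each term $J(\psi)^iJ(\psi\rho)^{l-i}$ with $2i\neq l$ contributes $O_l(p^{(l-1)/2})$. Hence $S_3(a)=O(p)$ and $S_4(a)=3\delta(a)p^2+O(p^{3/2})$.
\end{remark}

\end{document}
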